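\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\eps}{\varepsilon}
\newcommand{\sse}{\subseteq}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\price}{\mathsf{price}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\wtd}{\textsc{Weighted $k$-Server}}
\newcommand{\lc}{\textsc{Label Cover}}

\title{Offline \wtd{} Needs $\Theta(\ell)$ Resource Augmentation,\\ and Less Than $\ell$ Suffices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the offline weighted $k$-server problem on the uniform metric with $\ell$ distinct server weights. Gupta, Kumar and Panigrahi gave an $O(1/\eps)$-approximation with $(2+\eps)\ell$-resource augmentation, and asked whether augmentation $\ell$ is enough for a constant approximation. We show that it is, and that augmentation $0.98\ell$ is already enough whenever $\ell\ge3$. The algorithm is deterministic and runs in polynomial time, and its approximation ratio is an absolute constant.

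\medskip
This amount of augmentation is optimal up to a constant factor: with augmentation $\alpha<\ell/256$, even an $N^{1/\ell-\eps}$-approximation is NP-hard, where $N$ is the input size. We also determine the integrality gap of the natural LP relaxation. For each integer augmentation $\alpha\ge\ell$ it equals $\alpha/(\alpha-\ell+1)$. This disproves the conjecture of the same authors that the gap is constant at $\alpha=\ell$, and shows that our algorithm must go beyond this LP.
\end{abstract}

\section{Introduction}\label{sec:intro}

In the \wtd{} problem of Fiat and Ricklin~\cite{FR94}, servers of different weights serve a sequence of requests in a metric space, and a move costs the server's weight times the distance. Throughout this paper the metric is uniform. The problem then amounts to paging in a cache whose slots have different replacement costs.

Most work concerns the online problem. Its deterministic competitive ratio is doubly exponential in $k$~\cite{FR94,BEK17}. Its randomized ratio is now known to be $\exp(\Theta(k))$. The lower bound is due to Ayyadevara and Chiplunkar~\cite{AC21}, and the upper bound to Hwang~\cite{Hwa26}, improving on Bijoy, Mondal and Chiplunkar~\cite{BMC25}. For recent progress on general metrics, see~\cite{FZ26}.

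With equal weights, the offline problem is a min-cost flow problem~\cite{CKPV91}. Gupta, Kumar and Panigrahi~\cite{GKP23} showed that weights change this picture. They allow the algorithm \emph{$\alpha$-resource augmentation}, that is, $\alpha$ times as many servers of each of the $\ell$ distinct weights. For $\ell=2$ and $\alpha<2$ they proved polynomial inapproximability under the Unique Games Conjecture. For general $\ell$ they showed that the natural LP has unbounded integrality gap when $\alpha<\ell$, and observed that it gives an $\ell$-approximation when $\alpha=\ell$. Their main theorem is an $O(1/\eps)$-approximation with $\alpha=(2+\eps)\ell$. To our knowledge these bounds have not been improved.

They asked whether a constant approximation is possible with $\alpha=\ell$, and conjectured that the LP provides one. They also asked whether their hardness result extends to more classes, for instance to $\ell=3$ and $\alpha=3-\eps$. Both questions are part of a broader one: \emph{how much augmentation does a polynomial-time algorithm need for a constant approximation?} We show that the answer is $\Theta(\ell)$, and that it is strictly below the LP threshold $\ell$ for every $\ell\ge3$.

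\subsection{Our Results}

We first show that linear augmentation is necessary for any efficient algorithm. Before this, the problem on the uniform metric was known to be hard only for $\alpha<2$.

\begin{theorem}[Hardness]\label{thm:hard}
Fix integers $\alpha\ge1$ and $\ell>256\alpha$, and $\eps>0$. It is NP-hard to approximate \wtd{} with $\ell$ weight classes within $N^{1/\ell-\eps}$, even with $\alpha$-resource augmentation. Here $N$ is the input size.
\end{theorem}

The next two theorems determine what the natural relaxation \eqref{lp} can achieve. Taking $\alpha=\ell$ in the first gives a gap of $\ell$, which refutes the conjecture of~\cite{GKP23}.

\begin{theorem}[Integrality Gap]\label{thm:gap}
For all $\alpha\ge\ell\ge2$ and $\eps>0$, there is an instance on which every schedule with $\alpha$-resource augmentation costs at least $\frac{\alpha}{\alpha-\ell+1}-\eps$ times the value of \eqref{lp}.
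\end{theorem}

\begin{theorem}[LP Rounding]\label{thm:round}
For every integer $\alpha\ge\ell$, a schedule with $\alpha$-resource augmentation and cost at most $\frac{\alpha}{\alpha-\ell+1}$ times the value of \eqref{lp} can be found in polynomial time.
\end{theorem}

Theorem~\ref{thm:round} already improves the main theorem of~\cite{GKP23}. It gives a $(1+1/\eps)$-approximation with augmentation $(1+\eps)\ell$, and a $2$-approximation with augmentation $2\ell$. Our main result passes the barrier of Theorem~\ref{thm:gap}.

\begin{theorem}[Main Algorithm]\label{thm:main}
There is a deterministic polynomial-time algorithm for \wtd{} that has cost $O(1)\cdot\OPT$ and uses $\ell$-resource augmentation. If $\ell\ge3$, it uses only $0.98\ell$-resource augmentation. Neither the approximation ratio nor the exponent of the running time depends on $\ell$.
\end{theorem}

In particular, augmentation $2.94$ suffices for three classes. So the hardness for $3-\eps$ suggested in~\cite{GKP23} fails, unless Unique Games can be solved in polynomial time. Their hardness result shows that $\ell=2$ is a true exception under the Unique Games Conjecture.

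\subsection{Our Techniques}

For Theorem~\ref{thm:round}, we scale the LP solution by $\alpha$ and round each class as a flow. A request loses less than one unit of coverage per class, so it stays covered $\alpha-\ell+1$ times. The interval-covering step of~\cite{GKP23} then divides the cost by this number.

For Theorem~\ref{thm:main}, we must lose less than one unit per class on average. Classes with many servers can be rounded together at random, with one unit lost in total. In a class with few servers, only logarithmically many points have a large fractional part during any one phase. For these points we can afford to require that the LP solution be a mixture of true schedules, in the spirit of~\cite{SA90}. We sample a schedule from the mixture. If it serves a point using lighter servers, we round that point down, and compensate by adding a small multiple of the schedule to the lighter classes. Otherwise we round the point up. The extra constraints are generated on demand, by the round-or-cut method~\cite{CFLP00}.

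The gap instance of~\cite{GKP23} lists all subsets of a given size, which a polynomial-time reduction cannot do. For Theorem~\ref{thm:hard}, we let only the heaviest class face a hard problem: it must choose biased long codes, as in~\cite{DS05,DGKR05}, for a smooth \lc{} instance~\cite{Kho02}. The other classes play a game of constant size. We show that the adversary wins this game in $O(\alpha)$ rounds, using exponential potentials like those for chip games~\cite{Spe94}.

We prove the hardness in \S\ref{sec:hard} and the gap in \S\ref{sec:gap}. The algorithms are in \S\ref{sec:round} and \S\ref{sec:main}, which do not depend on \S\ref{sec:hard} or \S\ref{sec:gap}.

\subsection{Preliminaries}

An instance has a set $V$ of points and requests $\sigma_1,\dots,\sigma_T\in V$. Class $j\in[\ell]$ consists of $k_j$ servers of integer weight $W_j$, where $W_1>\dots>W_\ell\ge0$, and $k=\sum_jk_j$. Each server has a given starting point. A \emph{schedule} has some server at $\sigma_t$ at each time $t$, and pays $W_j$ for each move in class $j$. (We omit the normalizing factor $1/2$ of~\cite{GKP23}.) The optimal cost is $\OPT$. With $\alpha$-resource augmentation, a schedule may use $\lfloor\alpha k_j\rfloor$ servers of class $j$. Our algorithms work wherever the additional servers start. An instance is \emph{cold} if no server starts at a requested point, and our lower bounds use cold instances.

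A \emph{stay} is a triple $e=(v,j,I)$, where $I\sse[T]$ is an interval. It \emph{covers} request $t$ if $t\in I$ and $\sigma_t=v$. Its \emph{price} is $W_j$, except that it is free if $1\in I$ and one of the given servers of class $j$ starts at $v$. The natural relaxation, in the interval form of~\cite{GKP23}, assigns a \emph{mass} $y_e\ge0$ to each stay:
\begin{equation}\label{lp}\tag{LP}
\min\ \sum_e\price(e)\,y_e\quad\text{s.t.}\quad
\sum_{e\text{ covers }t}y_e\ge1\ \ \forall t,\qquad
\sum_{v}\sum_{I\ni t}y_{(v,j,I)}\le k_j\ \ \forall j,t.
\end{equation}
We write $\price(y)$ for the objective, and call the last sum the \emph{load} of class $j$ at time $t$.

Every schedule gives an integral solution whose price is at most its cost. Conversely, consider a multiset of stays that covers all requests with loads at most $c_j$, where $c_j\ge k_j$ are integers. Keep only the longest free stay for each pair $(v,j)$, and give it to a server of class $j$ that starts at $v$. Assign the other stays to idle servers in order of their left endpoints. This gives a schedule with $c_j$ servers in class $j$ and cost at most the total price.

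\begin{lemma}[Stage II of~\cite{GKP23}]\label{lem:thin}
If a multiset of stays covers every request at least $g$ times, then in polynomial time we can find a subset that covers every request and has at most $1/g$ of the total price.
\end{lemma}
\begin{proof}
Order the requests by point, and then by time. The covering matrix has consecutive ones in each column, so it is totally unimodular. Mass $1/g$ on each member is a feasible fractional cover.
\end{proof}

\section{The NP-Hardness}\label{sec:hard}

\subsection{Request Trees}

We abstract the nested request sequences of~\cite{GKP23}. A \emph{request tree} $\cT$ has its root at level $1$. Its nodes at level $\ell+1$, called \emph{leaves}, are labeled by points. Nodes with no leaf below them are allowed. A \emph{cover with budgets $(c_j)$} gives each node at level $j\le\ell$ a set of at most $c_j$ points, so that the label of each leaf belongs to the set of one of its ancestors. A \emph{fractional cover} instead places total mass at most $c_j$ on points, and the ancestors of each leaf must place mass at least $1$ on its label.

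Given an integer $M\ge2$, we define a cold instance. The sequence of a leaf is its label. The sequence of any other node consists of $M$ \emph{passes}, each of which concatenates the sequences of its children. The requests are the sequence of the root. We set $W_j=M^{\ell-j}$ for $j\ge2$, and allow any $W_1\ge M^{\ell-1}$.

\begin{lemma}\label{lem:tree}
\begin{enumerate}[(i)]
\item A fractional cover with budgets $(k_j)$ and mass $x$ at the root gives a solution of \eqref{lp} of price at most $xW_1+|\cT|kM^{\ell-1}$. An integral cover gives an integral solution.
\item A schedule with $c_j$ servers in class $j$ and cost $Z<M^\ell$ gives a cover with budgets $(c_j)$ whose root set has size at most $Z/W_1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The sequence of a level-$j$ node occurs $M^{j-1}$ times. For each occurrence, use class-$j$ stays that span it, with the masses given by the node. For $j\ge2$ this costs at most $k_jM^{\ell-1}$ per node.

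(ii) Working down the tree, we choose for each level-$j$ node a pass in which the schedule pays less than $M^{\ell-j}$. Such a pass exists for the root. For any other node, its occurrence within its parent's chosen pass costs less than $M^{\ell-j+1}$, so one of the $M$ passes of that occurrence qualifies. No class-$j$ server moves during the chosen pass. Give the node the requested points at which these servers sit, or the empty set if its sequence is empty. The request of a leaf within its parent's chosen pass lies in the chosen passes of all its ancestors, so the leaf is covered. Each point in the root set required a move in class $1$.
\end{proof}

\subsection{A Covering Game}

Two players, Builder and Blocker, play on a finite set $\Omega$ with an integer parameter $\beta\ge1$. Some subsets of $\Omega$ are \emph{available}. Subsets of available sets are available, and available sets remain so. In each round, Builder presents finitely many \emph{offers} $(C,D)$ with positive rational weights, where $C$ is available and $D\sse\Omega$. For each $\omega\in\Omega$, the offers with $\omega\in D$ must have total weight at most $1$. Blocker rejects offers of total weight at most $\beta$. For every other offer, $C\cup D$ becomes available. Builder wins when $\Omega$ is available.

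By scaling, Builder may replace the bound $1$ by any rational $\kappa>0$, which we call the \emph{congestion}. Blocker then rejects weight at most $\beta\kappa$.

Fix $\delta\in(0,1)$. Given a random set $\tau\sse\Omega$ and a set $X\sse\Omega$, put $F_X=\delta^{-|X|}\one[X\sse\tau]$. We call $\tau$ \emph{$(S,\xi)$-independent} if $1\le\E F_X\le1+\xi$ whenever $|X|\le S$. All probability spaces are finite, with positive rational probabilities. Let $\lambda(s,\rho)=\lceil32s\delta^{-s}\rho^{-2}\rceil$.

\begin{lemma}\label{lem:exc}
Let $\tau$ be $(S,\xi)$-independent, where $\xi\le\rho^2/32$ and $0<\rho\le1$. Let $|Y|+2s\le S$, and let $G$ be an event with $\E[F_Y\one_G]\ge\rho$. Then there is a set $J$ with $|J|\le\lambda(s,\rho)$ such that $\E[F_{Y\cup X}\one_G]\ge\rho/2$ for all $X\sse\Omega\setminus J$ with $|X|\le s$.
\end{lemma}
\begin{proof}
Take a maximal family $X_1,\dots,X_r$ of pairwise disjoint subsets of $\Omega\setminus Y$, each of size at most $s$, that violate the inequality. Their union $J$ has the required property, so it remains to bound $r$. Suppose $r\ge1$, and let $\Delta=1-\frac1r\sum_iF_{X_i}$. Then $\E[F_Y\Delta\one_G]>\rho/2$. Expanding the square and using $F_{X_i}^2\le\delta^{-s}F_{X_i}$ gives
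\[
\E[F_Y\Delta^2]\le(1+\xi)-2+(1+\xi)(1+\delta^{-s}/r)\le2\xi+2\delta^{-s}/r.
\]
By Cauchy--Schwarz, $\rho^2/4<\E[F_Y]\,\E[F_Y\Delta^2]\le\rho^2/8+4\delta^{-s}/r$. Hence $r<32\delta^{-s}\rho^{-2}$.
\end{proof}

\begin{lemma}\label{lem:game}
There are $s_0\ge1$ and $\xi>0$, depending only on $\beta$ and $\delta$, with the following property. Let $\tau\sse\Omega$ be $(3s_0,\xi)$-independent, and let $G$ be an event with $\E[F_X\one_G]\ge1/16$ for all $|X|\le s_0$. If $\tau$ is available for every outcome in $G$, then Builder can win within $128\beta$ rounds.
\end{lemma}
\begin{proof}
Put $m=8\beta$, $n=14m$, $\rho_t=4^{-t-2}$ and $\xi=\rho_n^2/32$. Define $s_n=1$ and
\[
s_t=s_{t+1}+2^t\bigl(2m/\rho_t+\lambda(s_{t+1},\rho_t/2)\bigr)\qquad(0\le t<n).
\]
Extend the probability space by a uniformly random coloring $\chi:\Omega\to[m]$, independent of everything else. Builder plays $n$ rounds in Stage I and $2m$ rounds in Stage II, so $16m=128\beta$ rounds in all.

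\medskip\noindent\textbf{Stage I.}
After $t$ rounds Builder has disjoint sets $X_1,\dots,X_t\sse\Omega$ with $|X_i|\le s_{i-1}-s_i$. Write $X_I=\bigcup_{i\in I}X_i$. For each $I\sse[t]$ she also has an event $G_I$ and an integer $h_I\ge0$ such that:
\begin{enumerate}[(a)]
\item $\E[F_{X_I\cup X}\one_{G_I}]\ge\rho_t$ for all $X\sse\Omega\setminus X_{[t]}$ with $|X|\le s_t$;
\item for each outcome in $G_I$, the set $C_I=\tau\cup\{\omega\notin X_{[t]}:\chi(\omega)\le h_I\}$ is available.
\end{enumerate}
She starts with $G_\emptyset=G$ and $h_\emptyset=0$. Her potential is $\Psi_t=2^{-t}\sum_{I\sse[t]}4^{-h_I}$.

Consider round $t+1$. Let $\mu_I$ be the distribution conditioned on $G_I$ and $X_I\sse\tau$. Call $\omega$ \emph{overloaded} for $I$ if $\mu_I[\chi(\omega)=h_I+1]>2/m$. Suppose $r\ge1$ elements are overloaded, and let $\varphi$ be the fraction of them that have color $h_I+1$. By (a), $\Pr[G_I\mid X_I\sse\tau]\ge\rho_t/2$. Since $\chi$ is independent of $\tau$,
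\[
\frac1{m^2}<\E_{\mu_I}\Bigl[\Bigl(\varphi-\frac1m\Bigr)^2\Bigr]\le\frac2{\rho_t}\operatorname{Var}(\varphi)\le\frac{2}{\rho_t\,rm}.
\]
So $r<2m/\rho_t$. Let $O$ be the set of elements that are overloaded for some $I$.

For each $I$ and each outcome $o$ in the support of $\mu_I$, Builder offers $(C_I,\chi^{-1}(h_I+1)\setminus O)$ with weight $2^{-t}4^{-h_I}\mu_I(o)$. The total weight is $\Psi_t$ and the congestion is $2\Psi_t/m$, so Blocker rejects weight at most $\Psi_t/4$. Call $I$ \emph{successful} if the event $G_I'$ of its accepted outcomes has $\mu_I(G_I')\ge1/2$. The successful sets contribute at least half of $\Psi_t$.

For each successful $I$, apply Lemma~\ref{lem:exc} to $G_I'$ with $Y=X_I$, $s=s_{t+1}$ and $\rho=\rho_t/2$, and call the resulting set $J_I$. Let $X_{t+1}=(O\cup\bigcup_IJ_I)\setminus X_{[t]}$, which has size at most $s_t-s_{t+1}$. For each $I\sse[t]$, define the new data as follows.
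\begin{itemize}
\item The set $I\cup\{t+1\}$ receives the old pair $(G_I,h_I)$. Property (a) holds because $|X_{t+1}|+s_{t+1}\le s_t$, and (b) is inherited.
\item If $I$ is successful, it receives $(G_I',h_I+1)$. Property (a) holds because $J_I\sse X_{[t+1]}$, and (b) holds because $O\sse X_{[t+1]}$.
\item If $I$ is not successful, it keeps its pair.
\end{itemize}
Thus $\Psi_{t+1}\le\Psi_t-\frac12\cdot\frac34\cdot\frac{\Psi_t}2=\frac{13}{16}\Psi_t$, and so $\Psi_n\le(13/16)^{14m}\le16^{-m}$. It follows that $h_I\ge m$ for all but a $4^{-m}$ fraction of the sets $I\sse[n]$.

Let $X_0=\Omega\setminus X_{[n]}$, and call $I\sse[n]$ \emph{missing} if $X_0\cup X_I$ is not available. By (a), some outcome in $G_I$ has $X_I\sse\tau$. By (b), $I$ is therefore not missing if $h_I\ge m$. So at most a $4^{-m}$ fraction of the sets $I$ are missing.

\medskip\noindent\textbf{Stage II.}
Give each element of $[n]$ an independent uniform rank in $[2m]$. For $0\le i\le m$, let $I_i$ be the set of elements of rank at most $m+i$. Then $I_0$ is uniformly distributed and $I_m=[n]$. Let $p_i$ be the probability that $I_i$ is currently missing, so that $p_0\le4^{-m}$. Let $\Phi=\sum_{i=1}^m4^{-i}p_i\le1/3$.

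In each round, Builder considers every $i\in[m]$ and every value of $(I_{i-1},I_i)$ for which $I_i$ is missing and $I_{i-1}$ is not. She offers $(X_0\cup X_{I_{i-1}},\,X_{I_i\setminus I_{i-1}})$, with weight $4^{-i}$ times the probability of that value. Conditioned on $I_i$, each of its elements lies outside $I_{i-1}$ with probability $1/(m+i)$. So the congestion is $\Phi/m$, and Blocker rejects weight at most $\Phi/8$. The set $I_i$ remains missing only if $I_{i-1}$ was missing or the offer was rejected. The new potential is therefore at most
\[
\sum_{i=1}^m4^{-i}p_{i-1}+\frac\Phi8\le\frac{4^{-m}}4+\frac\Phi2.
\]
After $2m$ rounds, $\Phi\le(\frac12+\frac13)4^{-m}<4^{-m}$. Hence $p_m<1$, which means that $\Omega$ is available.
\end{proof}

\subsection{The Reduction}

A \lc{} instance is a biregular bipartite graph on $U\cup U'$, with a map $\pi_{uw}:\Omega\to\Sigma$ for each edge $uw$, where $u\in U$ and $w\in U'$. A labeling satisfies $uw$ if $\pi_{uw}$ maps the label of $u$ to the label of $w$. The instance is \emph{$\eta$-smooth} if $\Pr_{w\sim u}[\pi_{uw}(\omega)=\pi_{uw}(\omega')]\le\eta$ for all $u\in U$ and all $\omega\ne\omega'$. We use the following known fact.

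\begin{quote}
For all $\gamma,\eta>0$ there are fixed alphabets and degrees for which it is NP-hard to distinguish satisfiable $\eta$-smooth instances from those in which every labeling satisfies less than a $\gamma$ fraction of the edges.
\end{quote}

Without smoothness, this is the PCP theorem combined with parallel repetition~\cite{Raz98,Fei98}. Smoothness comes from Khot's construction~\cite{Kho02}. Replace $U$ by $U^{\lceil1/\eta\rceil}$, join each tuple to every tuple obtained by replacing one entry with a neighbor, and project in that entry only. This preserves completeness, soundness and biregularity.

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Set $\beta=2\alpha$ and $\delta=1/(16\alpha)$, and take $s_0,\xi$ from Lemma~\ref{lem:game}. Note that $128\beta\le\ell-1$. Let $\lambda=\lambda(s_0,1/2)$. Take a \lc{} instance with $\gamma=1/(8s_0\lambda)$ and $\eta=\xi\delta^{3s_0}/(3s_0)^2$.

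For each initial family of subsets of $\Omega$ from which Builder can win within $\ell-1$ rounds, fix a winning strategy with congestion $1$. Only finitely many lists of offers occur in these strategies. Let $\zeta\in(0,1]$ be a lower bound on the weights in these lists, and let $\Lambda\ge1$ be an upper bound on the total weight of a list. Let $H$ be a multiple of all the denominators of the weights, with $\zeta H/2>2\alpha+\Lambda$. Then $H$ is a constant.

\medskip\noindent\textbf{The tree.}
The points are the triples $(w,\phi,i)$ with $w\in U'$, $\phi:\Sigma\to[16\alpha]$ and $i\in[H^\ell]$. Let $k_1$ be $\delta$ times the number of these points, and let $k_j=H^{\ell+1-j}$ for $j\ge2$. For $u\in U$, let $V_u$ be the set of points with $w\sim u$.

The nodes at level $j\in\{2,\dots,\ell\}$ are all tuples $(u,B_2,\dots,B_j)$ in which $u\in U$ and each $B_i=(B_i^\omega)_{\omega\in\Omega}$ is a family of subsets of $V_u$ of size at most $k_i$. The parent of a node is its prefix, or the root if $j=2$. At such a node, the \emph{type} of a point $p=(w,\phi,\cdot)\in V_u$ is
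\[
\{\omega:\phi(\pi_{uw}(\omega))=1\}\ \cup\ \{\omega:p\in B_2^\omega\cup\dots\cup B_j^\omega\}.
\]
We call the first of these two sets the \emph{initial type}. A level-$\ell$ node has one leaf for each point of type $\Omega$. Since $|V_u|$ is constant, the tree has $O(|U|)$ nodes.

\medskip\noindent\textbf{Completeness.}
Suppose a labeling $L$ satisfies every edge. Give the root the $k_1$ points with $\phi(L(w))=1$, and give the node $(u,B_2,\dots,B_j)$ the set $B_j^{L(u)}$. The type of every leaf contains $L(u)$, so this is a cover with budgets $(k_j)$.

\medskip\noindent\textbf{Soundness.}
Suppose every labeling satisfies less than a $\gamma$ fraction of the edges. Take any assignment of sets to nodes with budgets $(\alpha k_j)$. We find an uncovered leaf.

Call $(w,\phi)$ \emph{alive} if at least half of its $H^\ell$ points are outside the root set. At most a $2\alpha\delta=1/8$ fraction of the pairs are not alive. Call $w$ \emph{good} if $(w,\phi)$ is alive for at least half of the maps $\phi$. Call $u$ \emph{good} if at least half of its neighbors are good. By Markov's inequality, at least $3/4$ of $U'$ and at least half of $U$ are good.

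For good $w$, apply Lemma~\ref{lem:exc} on the ground set $\Sigma$, to the random set $\phi^{-1}(1)$, with $Y=\emptyset$ and $\rho=1/2$. We get a set $J_w$ of size at most $\lambda$ such that
\begin{equation}\label{eq:alive}
\Pr_\phi\bigl[(w,\phi)\text{ is alive and }Z\sse\phi^{-1}(1)\bigr]\ge\delta^{|Z|}/4
\qquad\text{for all }Z\sse\Sigma\setminus J_w,\ |Z|\le s_0.
\end{equation}
For all other $w$, put $J_w=\emptyset$. There is a good $u$ such that $\Pr_{w\sim u}[\pi_{uw}(\omega)\in J_w]\le1/(4s_0)$ for every $\omega$. Otherwise, label each good $u$ by a violating $\omega$, and each $w$ by a random element of $J_w$. This would satisfy a fraction at least $1/(8s_0\lambda)=\gamma$ of the edges in expectation.

Fix this $u$, and choose $w\sim u$ and $\phi$ uniformly at random. Let $\tau$ be the initial type of $(w,\phi)$, and let $G$ be the event that $(w,\phi)$ is alive. We have $\Pr[X\sse\tau]=\E_w\,\delta^{|\pi_{uw}(X)|}$, so $\tau$ is $(3s_0,\xi)$-independent by smoothness. If $|X|\le s_0$, then with probability at least $1/2-1/4$ the vertex $w$ is good and $\pi_{uw}(X)$ avoids $J_w$. So \eqref{eq:alive} gives $\E[F_X\one_G]\ge1/16$. By Lemma~\ref{lem:game}, Builder wins when the available sets are the subsets of the initial types of alive pairs.

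We now descend the tree, playing round $j-1$ of her fixed strategy at level $j$. A point is \emph{untouched} if it is not in the set of any node visited so far. For each offer $(C,D)$ of weight $x$, choose a \emph{bundle} of $xk_j$ untouched points of $V_u$ whose types contain $C$, with the bundles pairwise disjoint. Let $B_j^\omega$ be the union of the bundles whose offers have $\omega\in D$. Then $|B_j^\omega|\le k_j$, so this specifies a child, and we move to it. Reject an offer if the child's set contains more than half of its bundle. The rejected weight is at most $2\alpha=\beta$, so this is a legal move for Blocker.

It remains to check that the bundles exist. A set that becomes available at level $j$ (or initially, for $j=1$) is at that moment contained in the types of at least $\zeta H^{\ell+1-j}/2$ untouched points. Types only grow. All later nodes together touch at most $2\alpha H^{\ell-j}$ points, and any one later round needs at most $\Lambda H^{\ell-j}$ points. So the choice of $H$ leaves enough. Since Builder wins, the same count leaves an untouched point of type $\Omega$ at level $\ell$. This is an uncovered leaf.

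\medskip\noindent\textbf{The gap.}
Apply Lemma~\ref{lem:tree} with $W_1=M^{\ell-1}$. In the satisfiable case, $\OPT\le2|\cT|kM^{\ell-1}$. In the other case, every schedule with $\alpha$-resource augmentation costs at least $M^\ell$. There are at most $|\cT|M^\ell$ requests. Taking $M$ to be a large enough fixed power of $|\cT|k$ makes the ratio exceed $N^{1/\ell-\eps}$.
\end{proof}

\section{The Integrality Gap of the Natural Linear Program}\label{sec:gap}

We use the nested subsets of~\cite{GKP23} with different parameters. The $\ell-1$ lighter classes supply most of the fractional coverage, but are useless to an integral solution.

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
For a large integer $C$, let $n_j=C^{\ell+1-j}$. The root is a set of $n_1$ points. The children of a level-$j$ node are all its subsets of size $n_{j+1}$, so the leaves are single points. Let $k_1=n_1$, and let $k_j=\lfloor(n_j-n_{j+1})/\alpha\rfloor$ for $j\ge2$.

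Each node at level $j\ge2$ places mass $k_j/n_j$ on each of its points. The root places mass $\delta=1-\sum_{j\ge2}k_j/n_j$ on each point. This is a fractional cover.

Now take a cover with budgets $(\alpha k_j)$ whose root set has size at most $n_1-n_2$. At every level $j$, the set assigned to a node has size at most $n_j-n_{j+1}$, so it is disjoint from some child. Following such children leads to an uncovered leaf. Hence the root set of every cover has size more than $(1-1/C)n_1$.

Let $M$ be a large perfect square, and let $W_1=M^{\ell-1/2}$. By Lemma~\ref{lem:tree}, the LP value is at most $\delta n_1W_1+|\cT|kM^{\ell-1}$, while every augmented schedule costs at least $\min\{M^\ell,(1-1/C)n_1W_1\}$. As $M\to\infty$, the ratio of these bounds tends to $(1-1/C)/\delta$. As $C\to\infty$, this tends to $\alpha/(\alpha-\ell+1)$, because $\delta\to1-(\ell-1)/\alpha$.
\end{proof}

\section{An Optimal Rounding of the Natural Linear Program}\label{sec:round}

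\begin{proof}[Proof of Theorem~\ref{thm:round}]
Let $y$ be an optimal solution of \eqref{lp}, and let $x_{v,j,t}=\sum_{I\ni t}y_{(v,j,I)}$. For each class $j$, build a network with nodes $o_t$ and $(v,t)$, for $0\le t\le T$ and $v\in V$. For each $t\in[T]$ and $v\in V$, it has the following uncapacitated arcs:
\begin{itemize}
\item $o_{t-1}\to o_t$ and $(v,t)\to o_t$, of cost $0$;
\item $o_{t-1}\to(v,t-1)$, whose cost is the price of a class-$j$ stay at $v$ that begins at time $t$;
\item $(v,t-1)\to(v,t)$, of cost $0$ and with lower bound $\lfloor\alpha x_{v,j,t}\rfloor$.
\end{itemize}
A stay $(v,j,[s,t])$ corresponds to the path from $o_{s-1}$ to $o_t$ through the nodes of $v$. So the class-$j$ part of $\alpha y$ gives a feasible flow of value $\alpha k_j$ from $o_0$ to $o_T$, in which the arcs $o_{t-1}\to o_t$ carry the unused capacity. Compute an integral min-cost flow of this value and decompose it into paths. Cycles do not advance in time and can be discarded.

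Over all classes, we obtain a multiset of stays with loads at most $\alpha k_j$ and price at most $\alpha\cdot\price(y)$. Request $t$ is covered at least $\sum_j\lfloor\alpha x_{\sigma_t,j,t}\rfloor>\alpha-\ell$ times, and hence at least $\alpha-\ell+1$ times. Lemma~\ref{lem:thin} completes the proof.
\end{proof}

\section{An Algorithm Beyond the Natural Linear Program}\label{sec:main}

For $\ell\le2$, Theorem~\ref{thm:main} follows from Theorem~\ref{thm:round} with $\alpha=\ell$. From now on, let $\ell\ge3$ and fix
\[
\eps=10^{-4},\qquad A=\ell/1.025,\qquad g=\lceil\eps A\rceil.
\]
Write $K_j=\sum_{i\ge j}k_i$. An instance is \emph{regular} if it is cold and $K_j\le(1+1/\eps)k_j$ for every class $j$. We keep the value of $\ell$ fixed when a reduction decreases the number of classes.

\begin{proposition}\label{prop:core}
For a regular instance with at most $\ell$ classes, we can find in deterministic polynomial time a schedule that uses at most $(1+\eps)^2Ak_j$ servers of class $j$ and has cost $O(\OPT+\sum_jk_jW_j)$.
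\end{proposition}

\subsection{Reduction to Regular Instances}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Proposition~\ref{prop:core}]
We first handle cold instances, with augmentation $0.977\ell$ and cost $O(\OPT+\sum_jk_jW_j)$.

Sort the servers so that $w_1\le\dots\le w_k$, and form groups starting from the top. If $e$ is the largest rank not yet grouped, let $b=\lceil e/(1+\eps)\rceil$. Group all ranks $r\le e$ with $w_r\ge w_b$, and lower their weights to $w_b$. There are at most $\ell$ groups. Fewer than $e/(1+\eps)$ servers lie below this group, so the new instance is regular. Apply Proposition~\ref{prop:core} to it, and put $\alpha'=(1+\eps)^2A$.

We must replace each server used by a distinct real server that is no heavier. It suffices to check, for each group, that the number of servers used in it and in the lighter groups is at most the number of real servers of weight at most $w_b$. If $e\le1/\eps$, then $b=e$. In that case this group and the lighter ones are subsets of distinct original classes, with unchanged weights, and the condition holds. If $e>1/\eps$, the number of real servers is at least
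\[
0.977\ell b-\ell\ \ge\ \Bigl(\frac{0.977}{1+\eps}-\eps\Bigr)\ell e\ \ge\ \alpha'e,
\]
as required.

Next we allow arbitrary starting points and remove the additive term. Let $\mu_j$ be the number of class-$j$ servers that move in a fixed optimal schedule, so that $\sum_j\mu_jW_j\le\OPT$. To \emph{park} a class means to leave its $k_j$ given servers where they start, and to delete all requests to those points. A schedule for a cold instance can be run from any starting points at no extra cost.

If $\ell\ge1000$, park every class and guess $\mu=\sum_j\mu_j$. The $\mu$ lightest servers have total weight at most $\OPT$, and can serve the remaining requests from a cold start at cost at most $\OPT$. Solve this cold instance. The augmentation is $0.977\ell+1\le0.98\ell$.

If $\ell<1000$, guess every $\mu_j$. If $\mu_j\le k_j/2$, park class $j$ and set $k_j'=\mu_j$. Otherwise set $k_j'=k_j$. Then $\sum_jk_j'W_j\le2\,\OPT$, and the cold instance with $k_j'$ servers in class $j$ has optimum at most $3\,\OPT$. Solve this instance. A parked class uses at most $k_j+0.977\ell k_j/2\le0.977\ell k_j$ servers.

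In both cases there are polynomially many guesses, and we return the cheapest schedule found.
\end{proof}

\subsection{The Rounding Procedure}

Consider a regular instance. We discard the points that are never requested, so every class-$j$ stay has price $W_j$. The procedure receives a feasible solution $y$ of \eqref{lp}. It returns either a multiset of stays, called \emph{tokens}, or an inequality that $y$ violates and every integral solution satisfies.

The procedure handles the classes from heaviest to lightest, in at most $\ell$ \emph{steps}. Let $R=\lfloor2\ell/3\rfloor$. For $r\in[\ell]$, set $q_r=1/4$ if $2\le r\le R$, and $q_r=0$ otherwise. Starting from $m_0=1$ and $b_0=0$, define
\[
s_r=m_{r-1}/A,\qquad m_r=m_{r-1}+q_rs_r,\qquad b_r=b_{r-1}+s_r.
\]
A token created in step $r$ has \emph{value} $s_r$. The gain over \S\ref{sec:round} is the last inequality of the next claim, which holds even though $A<\ell$.

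\begin{claim}\label{cl:num}
We have $m_\ell\le1.187$, $b_R\le0.748$ and $b_\ell\le(1-\eps)m_\ell$.
\end{claim}
\begin{proof}
Let $a=1/A$, so that $aR/4\le0.171$. Then $m_\ell\le(1+a/4)^R\le e^{0.171}\le1.187$, and $b_R\le\sum_{i=0}^{R-1}a(1+a/4)^i\le4\cdot0.187$. The definitions give $(1+q_ra)\,b_r/m_r=b_{r-1}/m_{r-1}+a$. Summing this identity and using $b_r\ge ra$,
\[
\frac{b_\ell}{m_\ell}=\ell a-\frac a4\sum_{r=2}^R\frac{b_r}{m_r}\le1.025-\frac{a^2}{4\cdot1.187}\cdot\frac{(R+2)(R-1)}2.
\]
We have $(R+2)(R-1)/2\ge\ell^2/8$. This is immediate for $\ell=3$, and follows from $R\ge(2\ell-2)/3$ for $\ell\ge4$. Hence $b_\ell/m_\ell\le1.025-1.025^2/(32\cdot1.187)<0.998$.
\end{proof}

Let $h\ge0$ be the largest index such that $Ak_j\ge3\eps^{-2}\ln(2\ell T)$ for all $j\le h$. Step $1$ handles classes $1,\dots,\max\{h,1\}$. Each later step handles the next single class $j$. For such a class, regularity gives
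\begin{equation}\label{eq:small}
K_j\le K_{h+1}=O\bigl(\log(\ell T)/\ell\bigr).
\end{equation}

We maintain a vector $z\ge y$ of masses, initially $z=y$. After step $r$, whose last class is $j$, the following invariants will hold.
\begin{enumerate}[label=(I\arabic*)]
\item For each class $i>j$, the load of $z$ is at most $m_rk_i$ at all times.
\item Each request is covered by at least $g$ tokens, or else the value of the tokens covering it, plus the $z$-mass of the stays of classes $i>j$ covering it, is at least $m_r-b_r$.
\end{enumerate}

\medskip\noindent\textbf{Phases.}
The only level-$0$ phase is $[T]$. When class $j$ is handled, in step $r$, we split each level-$(j-1)$ phase into level-$j$ phases from left to right. Each new phase is made as long as possible, subject to the following condition: the class-$j$ stays that begin in it after its first time have $z$-mass at most $\eps k_j$.

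Let $z(v,j,P)$ be the $z$-mass of the class-$j$ stays at $v$ that meet $P$, and define $y(v,j,P)$ in the same way. For a level-$j$ phase $P$, put $d_{v,j,P}=z(v,j,P)/s_r$. By (I1), or by the feasibility of $y$ if $r=1$,
\begin{equation}\label{eq:mass}
\sum_vd_{v,j,P}\le(m_{r-1}+\eps)k_j/s_r\le(1+\eps)Ak_j.
\end{equation}
We will create $X_{v,j,P}\in\{\lfloor d_{v,j,P}\rfloor,\lceil d_{v,j,P}\rceil\}$ tokens, each a copy of the stay $(v,j,P)$, so that
\begin{equation}\label{eq:load}
\sum_vX_{v,j,P}\le(1+\eps)^2Ak_j.
\end{equation}
For $i\le j$, we write $P_i$ for the level-$i$ phase containing $P$.

\medskip\noindent\textbf{Step 1.}
Choose offsets $\theta_v\in[0,1)$. With $D=\sum_{i<j}d_{v,i,P_i}$, set
\[
X_{v,j,P}=\lfloor\theta_v+D+d_{v,j,P}\rfloor-\lfloor\theta_v+D\rfloor.
\]
Along a chain of nested phases these numbers telescope. So all classes of step $1$ together lose less than one token at each point, and (I2) holds with $m_1-b_1=1-s_1$. Invariant (I1) is clear.

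If $h=0$, take $\theta_v=0$, and \eqref{eq:load} follows from \eqref{eq:mass}. Otherwise, choose the offsets independently and uniformly. Then $X_{v,j,P}$ has mean $d_{v,j,P}$, and these variables are independent over $v$. By the Chernoff bound, \eqref{eq:load} fails for a given phase with probability at most $\exp(-\eps^2Ak_j/3)\le1/(2\ell T)$. There are at most $\ell T$ phases, so good offsets exist. Each offset has at most $\ell T+1$ essentially different values, so the method of pessimistic estimators~\cite{Rag88} finds good offsets deterministically.

\medskip\noindent\textbf{Step $r\ge2$.}
Let $j$ be the class of this step. We treat each level-$j$ phase $P$ separately, and abbreviate $d_v=d_{v,j,P}$. Define the set of \emph{candidates}
\[
S=\Bigl\{v:\ d_v-\lfloor d_v\rfloor>1-q_r\ \text{ and }\ \lfloor d_v\rfloor+\sum_{i<j}X_{v,i,P_i}<g\Bigr\}.
\]
This set is empty if $q_r=0$. By \eqref{eq:mass}, $|S|\le2\ell k_j$.

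For $L\sse S$, consider multisets of stays of classes $i>j$, contained in $P$, that have loads at most $k_i$ and cover all requests to $L$ during $P$. Charge only for the stays that begin after the first time of $P$. Let $f(L)$ be the minimum charge, or $\infty$ if there is no such multiset. Let $c_P(y)$ be the price paid by $y$ for stays of classes $i>j$ that begin in $P$ after its first time.

The \emph{local test} asks for a distribution on sets $L\sse S$ with $f(L)<\infty$ such that
\begin{equation}\label{eq:test}
\Pr[v\notin L]\le\sum_{i\le j}y(v,i,P)\quad\text{for all }v\in S,\qquad\text{and}\qquad\E f(L)\le c_P(y).
\end{equation}

\begin{lemma}\label{lem:test}
In polynomial time we can find either a distribution satisfying \eqref{eq:test}, or a linear inequality that $y$ violates and every integral solution of \eqref{lp} satisfies. The size of the inequality is polynomial in the size of the instance.
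\end{lemma}
\begin{proof}
By \eqref{eq:small}, there are only $2^{|S|}=(\ell T)^{O(1)}$ sets $L$. Each $f(L)$ is a shortest-path problem, whose state at a given time is a set of at most $K_j$ pairs (point of $S$, class). Since $\ell|S|\le2\ell^2K_j$, the number of states is at most $(2e\ell^2)^{K_j}$, which is again $(\ell T)^{O(1)}$ by \eqref{eq:small}. So \eqref{eq:test} is a linear system of polynomial size.

If the system is infeasible, Farkas' lemma gives a vertex $\eta$ of the polyhedron
\[
\Bigl\{\eta\ge0:\ \eta_0f(L)+\sum_{v\in S\setminus L}\eta_v\ge1\ \text{ for all $L\sse S$ with }f(L)<\infty\Bigr\}
\]
such that $y$ violates the inequality
\[
\eta_0\,c_P(y)+\sum_{v\in S}\eta_v\sum_{i\le j}y(v,i,P)\ge1.
\]
For an integral solution $y'$, let $L$ be the set of points of $S$ at which no stay of a class $i\le j$ meets $P$. The lighter stays of $y'$, cut down to $P$, show that $f(L)\le c_P(y')$. Hence $y'$ satisfies the inequality.
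\end{proof}

If the test fails, we return the inequality. Otherwise, given a set $L$, we put $X_{v,j,P}=\lceil d_v\rceil$ for $v\in S\setminus L$, and $X_{v,j,P}=\lfloor d_v\rfloor$ for all other $v$.

\begin{lemma}\label{lem:choose}
Some $L$ in the support of the distribution satisfies \eqref{eq:load} and $f(L)\le(1+1/\eps)c_P(y)$.
\end{lemma}
\begin{proof}
Let $v\in S$, so that $r\le R$. Each earlier step lost less than one token at $v$, and rounding $d_v$ down also loses less than one. By the definition of $S$, these roundings produce at most $g-1<\eps A$ tokens, each of value at most $s_r$. Since $y\le z$ and $P\sse P_i$, Claim~\ref{cl:num} gives
\[
\Pr[v\notin L]\le\sum_{i\le j}z(v,i,P_i)\le b_r+\eps As_r\le0.748+1.187\eps<3/4.
\]
The fractional part of $d_v$ exceeds $3/4$, so $\E X_{v,j,P}\le d_v$. This inequality also holds for $v\notin S$. By \eqref{eq:mass} and Markov's inequality, \eqref{eq:load} fails with probability less than $1/(1+\eps)$. The bound on $f(L)$ fails with probability at most $\eps/(1+\eps)$.
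\end{proof}

We choose such a set $L=L_P$ and create the tokens. We then add to $z$ a multiset of stays attaining $f(L_P)$, scaled by $q_rs_r$. This changes only the classes lighter than $j$. The level-$j$ phases are disjoint, so the load of class $i$ rises by at most $q_rs_rk_i$. This proves (I1).

For (I2), note that $m_r-b_r=(m_{r-1}-b_{r-1})-(1-q_r)s_r$. Consider a request to $v$ during $P$. The new tokens replace class-$j$ coverage of at most $s_rd_v$. There are three cases.
\begin{itemize}
\item If $v\in S\setminus L_P$, we round up and lose nothing.
\item If $v\in L_P$, we lose less than $s_r$, and gain at least $q_rs_r$ in the lighter classes.
\item If $v\notin S$, we lose at most $(1-q_r)s_r$, or else the request is covered by at least $g$ tokens.
\end{itemize}
So (I2) is maintained.

\subsection{Analyzing the Procedure}

\begin{lemma}\label{lem:success}
If no local test fails, then the tokens cover every request at least $g$ times, have loads at most $(1+\eps)^2Ak_j$, and have total price $O(A)\cdot(\price(y)+\sum_jk_jW_j)$.
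\end{lemma}
\begin{proof}
The load bound is \eqref{eq:load}. After the last step, no lighter class remains. The sequence $m_r-b_r$ is decreasing. So by (I2) and Claim~\ref{cl:num}, each request has $g$ tokens or has tokens of total value at least $m_\ell-b_\ell\ge\eps m_\ell$. Every token has value at most $m_\ell/A$, so the second case also gives at least $\lceil\eps A\rceil=g$ tokens.

For the price, let $n_j$ be the number of level-$j$ phases minus the number of level-$(j-1)$ phases. Each of these $n_j$ cuts is caused by more than $\eps k_j$ of class-$j$ mass in $z$. The masses causing different cuts are disjoint, and none of them begins at the first time of a level-$(j-1)$ phase. Such mass either belongs to $y$, or was added in some step $r$ and charged in $f(L_P)$. Within one step, $\sum_Pc_P(y)\le\price(y)$. Therefore
\[
\sum_j\eps\,n_jk_jW_j\le\price(y)+\sum_rq_rs_r(1+1/\eps)\,\price(y)=O(\price(y)),
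\]
because $\sum_rq_rs_r\le m_\ell-1\le1$. There are $1+\sum_{i\le j}n_i$ phases at level $j$. By regularity, $\sum_{j\ge i}k_jW_j\le(1+1/\eps)k_iW_i$. So the tokens have total price at most
\[
(1+\eps)^2A\sum_j\Bigl(1+\sum_{i\le j}n_i\Bigr)k_jW_j
\le(1+\eps)^2A\Bigl(\sum_jk_jW_j+(1+1/\eps)\sum_in_ik_iW_i\Bigr).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:core}]
For $B=0,1,2,4,\dots$, run the ellipsoid method on the constraints of \eqref{lp} together with $\price(y)\le B$. Whenever a query point satisfies these constraints, run the rounding procedure on it. If the procedure returns an inequality, use that as the separating hyperplane. All inequalities have polynomial size. So after polynomially many queries, either the procedure returns tokens or the method proves that the inequalities have no common solution~\cite{GLS88}.

The second outcome is impossible when $B\ge\OPT$, since an optimal integral solution satisfies all the inequalities. We thus obtain tokens from some $y$ with $\price(y)\le2\,\OPT$. Since $g\ge\eps A$, Lemmas~\ref{lem:success} and~\ref{lem:thin} give a schedule of cost $O(\OPT+\sum_jk_jW_j)$ with the required number of servers.
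\end{proof}

\section{Discussion}

We have determined the augmentation needed for a polynomial-time constant approximation up to a constant factor, and the integrality gap of the natural LP exactly for every integer $\alpha\ge\ell$. Some questions remain.
\begin{enumerate}
\item We have not found the leading constant of the augmentation threshold. Unless $\mathrm P=\mathrm{NP}$, it lies between $1/256$ and $0.98$ for large $\ell$. We did not optimize either number. What is the exact threshold for $\ell=3$?
\item The constant in Theorem~\ref{thm:main} is very large. What is the best ratio achievable with augmentation exactly $\ell$?
\item Our results are offline. They do not address the question of~\cite{GKP23} whether $O(\ell)$-resource augmentation allows a constant competitive ratio online.
\end{enumerate}

{\small
\begin{thebibliography}{DGKR05}
\bibitem[AC21]{AC21} N.~Ayyadevara and A.~Chiplunkar. The randomized competitive ratio of weighted $k$-server is at least exponential. In \emph{ESA}, 2021.
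\bibitem[BEK17]{BEK17} N.~Bansal, M.~Eli\'a\v{s}, and G.~Koumoutsos. Weighted $k$-server bounds via combinatorial dichotomies. In \emph{FOCS}, 2017.
\bibitem[BMC25]{BMC25} A.~Bijoy, A.~Mondal, and A.~Chiplunkar. Weighted $k$-server admits an exponentially competitive algorithm. arXiv:2507.12130, 2025.
\bibitem[CFLP00]{CFLP00} R.~Carr, L.~Fleischer, V.~Leung, and C.~Phillips. Strengthening integrality gaps for capacitated network design and covering problems. In \emph{SODA}, 2000.
\bibitem[CKPV91]{CKPV91} M.~Chrobak, H.~Karloff, T.~Payne, and S.~Vishwanathan. New results on server problems. \emph{SIAM J. Discrete Math.}, 4(2), 1991.
\bibitem[DGKR05]{DGKR05} I.~Dinur, V.~Guruswami, S.~Khot, and O.~Regev. A new multilayered PCP and the hardness of hypergraph vertex cover. \emph{SIAM J. Comput.}, 34(5), 2005.
\bibitem[DS05]{DS05} I.~Dinur and S.~Safra. On the hardness of approximating minimum vertex cover. \emph{Ann. of Math.}, 162(1), 2005.
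\bibitem[Fei98]{Fei98} U.~Feige. A threshold of $\ln n$ for approximating set cover. \emph{J. ACM}, 45(4), 1998.
\bibitem[FR94]{FR94} A.~Fiat and M.~Ricklin. Competitive algorithms for the weighted server problem. \emph{Theoret. Comput. Sci.}, 130(1), 1994.
\bibitem[FZ26]{FZ26} S.~Faghfoor Maghrebi and F.~Zhang. Weighted $k$-server beyond uniform metrics. arXiv:2612.29915, 2026.
\bibitem[GKP23]{GKP23} A.~Gupta, A.~Kumar, and D.~Panigrahi. Efficient algorithms and hardness results for the weighted $k$-server problem. In \emph{APPROX/RANDOM}, 2023. arXiv:2307.11913.
\bibitem[GLS88]{GLS88} M.~Gr\"otschel, L.~Lov\'asz, and A.~Schrijver. \emph{Geometric Algorithms and Combinatorial Optimization}. Springer, 1988.
\bibitem[Hwa26]{Hwa26} J.~Hwang. Tight bounds for randomized generalized $k$-server on uniform metrics. arXiv:2610.37192, 2026.
\bibitem[Kho02]{Kho02} S.~Khot. Hardness results for coloring 3-colorable 3-uniform hypergraphs. In \emph{FOCS}, 2002.
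\bibitem[Rag88]{Rag88} P.~Raghavan. Probabilistic construction of deterministic algorithms: approximating packing integer programs. \emph{J. Comput. Syst. Sci.}, 37(2), 1988.
\bibitem[Raz98]{Raz98} R.~Raz. A parallel repetition theorem. \emph{SIAM J. Comput.}, 27(3), 1998.
\bibitem[SA90]{SA90} H.~Sherali and W.~Adams. A hierarchy of relaxations between the continuous and convex hull representations for zero-one programming problems. \emph{SIAM J. Discrete Math.}, 3(3), 1990.
\bibitem[Spe94]{Spe94} J.~Spencer. Randomization, derandomization and antirandomization: three games. \emph{Theoret. Comput. Sci.}, 131(2), 1994.
\end{thebibliography}
}

\end{document}
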